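# The Farb–Wolfson spaces over the integers: Grothendieck class, stable motivic homotopy type and integral motive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{Poly}_n^{d,m}$ be the scheme of $m$-tuples of monic polynomials of degree $d$ with no common root of multiplicity at least $n$. We compute its class in the Grothendieck ring of varieties over $\mathbb Z$, which answers a question of Farb and Wolfson. After inverting explicit primes, we show that it has the stable motivic homotopy type of a space of rational maps. We split that type and compute the motive, including its torsion. Over every field we determine exactly when the equivalence holds with no prime inverted.

## 1. Introduction

Fix $m,n\ge1$ and $d\ge n$, and put
$$N=mn,\qquad k=\lfloor d/n\rfloor .$$
We assume $N\ge2$, since $\mathrm{Poly}_1^{d,1}$ is empty. The scheme $\mathrm{Poly}_n^{d,m}$ is open in $\mathbb A^{dm}_{\mathbb Z}$. Write
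$$R_k^N=\mathrm{Poly}_1^{k,N}$$
for the scheme of based maps $\mathbb P^1\to\mathbb P^{N-1}$ of degree $k$.

### Previous results

*Grothendieck classes.* Farb and Wolfson [FW, Theorem 1.2] computed the point counts, Betti numbers and $\mathbb Q_\ell$-cohomology of $\mathrm{Poly}_n^{d,m}$. In characteristic zero they proved that its class in $K_0(\mathrm{Var}_K)$ is $\mathbb L^{dm}-\mathbb L^{(d-n)m+1}$. They asked whether this holds in positive characteristic.

The case $n=1$ is known [HP, PS]. The formula is also known in the quotient ring where universally homeomorphic varieties are identified. There it follows from [FW] and is part of the theory of motivic Euler products [BiH]. There is evidence that this quotient loses information [ASS].

*Topology.* Cohen, Cohen, Mann and Milgram [CCMM] stably split $R_k^N(\mathbb C)$. By [CCMM, Va, GKY] and, in general, Kozlowski–Yamaguchi [KY1], the spaces $\mathrm{Poly}_n^{d,m}(\mathbb C)$ and $R_k^N(\mathbb C)$ are stably homotopy equivalent. They are homotopy equivalent if $N\ge3$. See [KY2] for real points and [Au] for a recent proof of the splitting.

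*Algebraic comparisons.* Farb and Wolfson asked for an algebraic explanation of these equivalences. Spink and Tseng [ST, Theorem 1.7] ruled out the obvious one: $\mathrm{Poly}_n^{nk,1}$ and $R_k^n$ are not isomorphic over $\mathbb C$ when $k\ge2$ and $n\ge3$. For configuration spaces, Horel [Ho] and Horel–Palmer [HoP] proved stability of motivic cohomology in a range of degrees.

### New results

**Theorem A.** *In $K_0(\mathrm{Var}_{\mathbb Z})$, and hence in $K_0(\mathrm{Var}_K)$ for every field $K$,*
$$[\mathrm{Poly}_n^{d,m}]=\mathbb L^{dm}-\mathbb L^{(d-n)m+1}.$$

Let $\mathrm{SH}(S)$ be the stable motivic homotopy category of a noetherian scheme $S$ of finite dimension. Put $\Pi=n(n+1)\cdots d$ if $n\ge2$, and $\Pi=1$ if $n=1$.

**Theorem B.** *There is a morphism*
$$u:\Sigma^\infty_+\mathrm{Poly}_n^{d,m}\longrightarrow\Sigma^\infty_+R_k^N\qquad\text{in }\mathrm{SH}(\mathbb Z)$$
*with the following property. Let $e\ge1$, and suppose that each prime factor of $\Pi$ divides $e$ or is invertible on $S$. Then $u$ becomes an equivalence in $\mathrm{SH}(S)[1/e]$.*

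In particular, $u$ is an integral equivalence over $\mathbb Z[1/\Pi]$ and over every field of characteristic zero. Over a field of characteristic $p$ it is an equivalence after inverting $p$.

Let $T=\mathbb A^1/(\mathbb A^1\smallsetminus0)$. Let $\mathrm{Br}_j$ be the braid group on $j$ strands and $\mathbb Z^{\pm}$ its sign representation. Let $\mathrm{DM}(\mathbb Z)$ be Spitzweck's category of integral motives [Sp]. For an abelian group $H$, write $H(w)=H\otimes^{\mathbf L}\mathbb Z(w)$.

**Theorem C.** *There are objects $B_j\in\mathrm{SH}(\mathbb Z)$, independent of $k$ and $N$, such that*
$$\Sigma^\infty_+R_k^N\simeq\bigoplus_{j=0}^kT^{Nj}\wedge B_j .$$
*In $\mathrm{DM}(\mathbb Z)$,*
$$M(R_k^N)\cong\bigoplus_{j=0}^k\ \bigoplus_{i\ge0}H_i(\mathrm{Br}_j;\mathbb Z^\pm)\big((N-1)j\big)\big[(2N-3)j+i\big].$$
*Under the hypothesis of Theorem B, both formulas hold for $\mathrm{Poly}_n^{d,m}$ over $S$ after inverting $e$.*

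For example, the variety of monic squarefree sextics over $\mathbb Q$ has motive
$$\mathbb Z\oplus\mathbb Z(1)[1]\oplus\mathbb Z/2(2)[2]\oplus\mathbb Z/2(3)[3]\oplus\mathbb Z/3(3)[4].$$

Let $K$ be any field, let $\ell\ne\operatorname{char}K$ be prime, and let $\Lambda$ be $\mathbb Z/\ell^r$ or $\mathbb Z_\ell$. Étale realization of Theorem C gives isomorphisms of Galois modules
$$H^t_{\text{ét}}(\mathrm{Poly}^{d,m}_{n,K^{\rm sep}};\Lambda)\cong\bigoplus_{j=0}^kH^{t-(2N-3)j}(\mathrm{Br}_j;\Lambda^\pm)\big(-(N-1)j\big).$$
Only the terms $j=0,1$ survive rationally. They are Poincaré dual to the two groups in [FW, Theorem 1.2].

The next theorem says exactly when the characteristic must be inverted.

**Theorem D.** *Let $K$ be a field of characteristic $p>0$. Write $n=qn'$ with $q$ a power of $p$ and $p\nmid n'$. Let $\nu$ be the least multiple of $pq$ exceeding $n$. The following are equivalent.*

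1. *$\Sigma^\infty_+\mathrm{Poly}_n^{d,m}\simeq\Sigma^\infty_+R_k^N$ in $\mathrm{SH}(K)$.*
2. *The two $K$-varieties have isomorphic integral motivic cohomology groups in every bidegree.*
3. *Either $n'=1$ or $d<\nu$.*

So no prime that divides $\Pi$ but not $n$ can be omitted from Theorem B. For instance, the equivalence fails for squarefree cubics in characteristic $3$, although Theorem A holds there. All our equivalences are stable, and we make no claim about unstable $\mathbb A^1$-homotopy types or cup products.

### Methods

Theorem A uses the multiplicativity of labelled configuration spaces, as in [GLM, BiH]. The new step is to record Frobenius twists and show that they cancel.

For Theorem B we resolve the discriminant by flags of divisors. This idea goes back to Vassiliev [Va], and algebraic versions appear in [DH]. The new step is to deform the resolution by deforming $(z-x)^n$ to $z^n-x$. Every term of the resolution remains an affine space during the deformation.

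**Notation.** $\mathrm{Mon}_j\cong\mathbb A^j$ is the scheme of monic polynomials of degree $j$. The *common multiplicity* of a tuple $(f_l)$ at a point is the least of the multiplicities of the $f_l$ there.

## 2. Proof of Theorem A

We use the following standard lemma.

**Lemma 2.1.** *Let $X\to Y$ be a morphism of schemes of finite type over a field $K$. If it is bijective on $L$-points for every separably closed field $L\supset K$, then $[X]=[Y]$ in $K_0(\mathrm{Var}_K)$.*

*Proof.* Taking Galois invariants shows that the map is bijective on $L$-points for every field $L\supset K$. So each point of $Y$ has exactly one preimage, with the same residue field. We may assume $X$ and $Y$ are reduced. The map is then an isomorphism over a generic point of $Y$, hence over a nonempty open set. Remove this open set and use noetherian induction. ∎

Fix a field $K$ of characteristic $p>0$.

A *palette* is a set of colours. Each colour $c$ has a *weight* $w(c)\in\mathbb N^m\smallsetminus0$ and a *level* $a(c)\in\mathbb N$, and there are finitely many colours of each weight. A point of colour $c$ has a *coordinate* $y\in\mathbb A^1$, and its *position* is $y^{1/p^{a(c)}}$. A *configuration* is a finite set of coloured points with distinct positions. Its weight is the sum of the weights of its points.

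Configurations of weight $w$ are parametrized by a $K$-variety $\mathrm{Conf}_w$, constructed as follows. For each family $(r_c)$ with $\sum r_cw(c)=w$, take the open subset of $\prod_c\mathbb A^{r_c}$ where
$$y^{p^b}\neq (y')^{p^a}$$
for any two of the coordinates $y,y'$, of respective levels $a,b$. Divide by $\prod_cS_{r_c}$, and take the disjoint union over all $(r_c)$. The group actions are free. Hence, for $L$ separably closed, $\mathrm{Conf}_w(L)$ is the set of configurations of weight $w$ with coordinates in $L$.

Consider the commutative ring $\mathbb Z\oplus\bigoplus_{a\ge0}\mathbb Z\epsilon_a$ with $\epsilon_a\epsilon_b=\epsilon_{\min(a,b)}$. We identify a palette, up to isomorphism, with the series
$$A=1+\sum_c\epsilon_{a(c)}t^{w(c)},\qquad t=(t_1,\dots,t_m).$$
A product of such series is again a palette. Put
$$E(A)=\sum_w[\mathrm{Conf}_w(A)]\,t^w\in K_0(\mathrm{Var}_K)[[t]].$$
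Let $\bar A\in\mathbb Z[[t]]$ be the image of $A$ under the ring homomorphism $\epsilon_a\mapsto1$.

**Lemma 2.2.** *(a) $E(AA')=E(A)E(A')$. (b) $E(A)$ depends only on $\bar A$.*

*Proof.* (a) The colours of $AA'$ are those of $A$, those of $A'$, and the pairs $(c,c')$. A pair has weight $w(c)+w(c')$ and level $\min(a(c),a(c'))$.

Replace each point of colour $(c,c')$ by two points at the same position, of colours $c$ and $c'$. If the original coordinate is $y$ and the two levels are $a\le b$, the new coordinates are $y$ and $y^{p^{b-a}}$. This rule is polynomial and equivariant, so it defines a morphism
$$\mathrm{Conf}_w(AA')\to\coprod_{w'+w''=w}\mathrm{Conf}_{w'}(A)\times\mathrm{Conf}_{w''}(A').$$
On points over a separably closed field it has an inverse: merge any two points at the same position, keeping the coordinate of lower level. Apply Lemma 2.1.

(b) Fix a bound and work modulo monomials of larger total degree. The truncation of $E(A)$ depends only on the truncation of $A$. By induction on total degree, there is a finite factorization
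$$A\equiv\prod_{a,w}(1+\epsilon_at^w)^{s(a,w)},\qquad s(a,w)\in\mathbb Z .$$
Move the factors with negative exponent to the left side and apply (a). This gives
$$E(A)\equiv\prod_{a,w}E(1+\epsilon_at^w)^{s(a,w)}.$$

For a palette with one colour, positions are distinct exactly when coordinates are distinct. So $E(1+\epsilon_at^w)$ does not depend on $a$. Hence $E(A)$ depends only on the sums $s(w)=\sum_as(a,w)$. These sums are determined inductively by $\bar A\equiv\prod_w(1+t^w)^{s(w)}$. ∎

We can therefore regard $E$ as a multiplicative function on series in $\mathbb N[[t]]$ with constant term $1$.

Let $\Omega\subset\mathbb N^m$ contain $0$. Form the palette with one colour for each $\mu\in\Omega\smallsetminus0$, of weight $\mu$ and level $a(\mu)=\min_lv_p(\mu_l)$, where $v_p(0)=\infty$. Define a morphism $\mathrm{Conf}_w\to\prod_l\mathrm{Mon}_{w_l}$ by
$$f_l=\prod_{(y,\mu)}\big(z^{p^{a(\mu)}}-y\big)^{\mu_l/p^{a(\mu)}},$$
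where the product runs over the points of the configuration.

**Lemma 2.3.** *Let $L\supset K$ be separably closed. This morphism maps $\mathrm{Conf}_w(L)$ bijectively onto the set of tuples over $L$ whose vector of multiplicities at each point of $\bar L$ lies in $\Omega$.*

*Proof.* The image tuple has multiplicity vector $\mu$ at the position of each point of colour $\mu$, and has no other roots. So the map is injective and lands in the stated set.

Conversely, suppose $(f_l)$ is defined over $L$ and has multiplicity vector $\mu\ne0$ at $\alpha\in\bar L$. The minimal polynomial of $\alpha$ over $L$ is $(z-\alpha)^{p^b}$ for some $b$. So $p^b$ divides every $\mu_l$, which means $b\le a(\mu)$. The required coordinate $\alpha^{p^{a(\mu)}}$ therefore lies in $L$. ∎

Put $\tau=t_1\cdots t_m$. Apply Lemmas 2.1 and 2.3 to $\Omega=\mathbb N^m$ and to $\Omega=\mathbb N\cdot(1,\dots,1)$. We obtain
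$$E\Big(\prod_l\frac1{1-t_l}\Big)=\prod_l\frac1{1-\mathbb Lt_l},\qquad E\Big(\frac1{1-\tau}\Big)=\frac1{1-\mathbb L\tau}.$$
Multiplying the weights of the second palette by $n$, and keeping its levels, gives $E(1/(1-\tau^n))=1/(1-\mathbb L\tau^n)$.

Now take $\Omega=\{\mu:\min_l\mu_l<n\}$ and $F=\sum_{\mu\in\Omega}t^\mu$. By the same two lemmas, the coefficient of $\tau^d$ in $E(F)$ is $[\mathrm{Poly}_n^{d,m}]$. Since $F\cdot(1-\tau^n)^{-1}=\prod_l(1-t_l)^{-1}$, multiplicativity gives
$$E(F)=\frac{1-\mathbb L\tau^n}{\prod_l(1-\mathbb Lt_l)} .$$
The coefficient of $\tau^d$ is $\mathbb L^{dm}-\mathbb L^{(d-n)m+1}$. This proves the formula over $K$.

Over $\mathbb Q$ the formula is [FW, Theorem 1.2(1)]. An equality in $K_0(\mathrm{Var}_{\mathbb Q})$ follows from finitely many isomorphisms and scissor relations. These spread out, so the formula holds over $\mathbb Z[1/e]$ for some $e$. Finally, in $K_0(\mathrm{Var}_{\mathbb Z})$ we have
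$$[X]=[X_{\mathbb Z[1/e]}]+\sum_{p\mid e}[X_{\mathbb F_p}]$$
for every $X$. Adding the formulas over $\mathbb Z[1/e]$ and over these finite fields proves Theorem A. ∎

## 3. A deformable resolution

### Background

We treat $\mathrm{SH}(S)$ as a stable $\infty$-category with unit $\mathbf 1$. We use the following facts. The first three are part of the six-functor formalism [Ay, CD, Hoy].

* **(F1)** For $f$ separated of finite type, $f_!$ preserves colimits and is compatible with composition and base change. For $f$ finite, $f_!=f_*$.
* **(F2)** For $f:X\to S$ smooth, $f^*$ has a left adjoint $f_\sharp$, and $f_\sharp\mathbf 1=\Sigma^\infty_+X$. If $X$ is open in $\mathbb A^r_S$, then $f_\sharp\simeq T^r\wedge f_!$. If $X=\mathbb A^r_S$, then $f^*$ is fully faithful and $f_!\mathbf 1\simeq T^{-r}$.
* **(F3)** Pullback along $X_{\rm red}\to X$ is an equivalence.
* **(F4)** An object of $\mathrm{SH}(X)$ is zero if its pullbacks to all residue fields of $X$ are zero [BH, Proposition B.3].
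* **(F5)** For a finite purely inseparable extension $L'/L$ in characteristic $p$, pullback $\mathrm{SH}(L)[1/p]\to\mathrm{SH}(L')[1/p]$ is an equivalence [EK, Theorem 2.1.1].

Write $[k]=\{1,\dots,k\}$. The *total fibre* of a cube $(C_I)_{I\subset[k]}$ is the fibre of $C_\emptyset\to\lim_{I\ne\emptyset}C_I$. It can be computed by taking fibres in one direction at a time. In particular, it vanishes if all the edges in some direction are equivalences.

### The cube

A *kernel* of degree $n$ over $S$ is a polynomial $P(z,x)\in\mathcal O(S)[z,x]$ such that:

* $P$ is monic of degree $n$ in $z$;
* the coefficient of some power of $z$ is, up to sign, a monic polynomial in $x$ of positive degree.

Define $\varphi_P:\mathrm{Mon}_j\to\mathrm{Mon}_{nj}$ over $S$ by
$$\varphi_P\Big(\prod_{i=1}^j(x-x_i)\Big)=\prod_{i=1}^jP(z,x_i).$$
This is well defined by the theorem on symmetric polynomials, and $\varphi_P(hh')=\varphi_P(h)\varphi_P(h')$.

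The morphism $\varphi_P$ is finite. For $j=1$ this follows from the second condition on $P$. Multiplication of monic polynomials is finite, so the composite $\mathrm{Mon}_1^j\to\mathrm{Mon}_n^j\to\mathrm{Mon}_{nj}$ is finite. The coordinate ring of $\mathrm{Mon}_j$ is a subring of that of $\mathrm{Mon}_1^j$, and the base is noetherian. The general case follows.

Let $v:V=\mathrm{Mon}_d^m\to S$. For $I\subset[k]$, let $X_I$ parametrize a tuple $f\in V$ together with monic polynomials $h_i(x)$ of degree $i$, for $i\in I$, such that
$$h_i\mid h_{i'}\quad(i<i'),\qquad\varphi_P(h_i)\mid f_l\quad(\text{all }i,l).$$
Thus $X_\emptyset=V$. For $I=\{i_1<\dots<i_r\}$, taking successive quotients gives
$$X_I\cong\mathrm{Mon}_{i_1}\times\mathrm{Mon}_{i_2-i_1}\times\dots\times\mathrm{Mon}_{i_r-i_{r-1}}\times\mathrm{Mon}_{d-ni_r}^m.\tag{3.1}$$
So $X_I$ is an affine space over $S$ of dimension $dm-(N-1)i_r$. The projection $\pi_I:X_I\to V$ is finite, because $\varphi_P$ and multiplication are finite.

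The forgetful maps make $(X_I)$ a commutative cube of $V$-schemes. Define
$$\mathcal K_P=\operatorname*{tfib}_{I\subset[k]}\ \pi_{I*}\mathbf 1\in\mathrm{SH}(V),\qquad W_P=T^{dm}\wedge v_!\mathcal K_P\in\mathrm{SH}(S).$$

Let $\iota:U_P\hookrightarrow V$ be the open complement of the image of $X_{\{1\}}$. If $I\neq\emptyset$, then $X_I$ has no geometric point over $U_P$, because each $h_i$ has a linear factor. Hence $\iota^*\mathcal K_P=\mathbf 1$. By adjunction and (F2) we get maps
$$\iota_!\mathbf 1\to\mathcal K_P,\qquad\Sigma^\infty_+U_P\to W_P.\tag{3.2}$$
By (F1), all these constructions commute with base change.

**Lemma 3.1 (deformation).** *Let $P$ be a kernel over $S$ such that $P(0,x)$ is, up to sign, monic of positive degree. Then $W_P\simeq W_{z^n-x}$, provided $n\ge2$.*

*Proof.* First let $Q$ be any kernel over $\mathbb A^1_S$, with fibres $Q_0$ and $Q_1$ at $0$ and $1$. By (3.1), (F1) and (F2), $W_Q$ is the total fibre of a cube whose vertices are powers of $T$. These vertices lie in the essential image of $\mathrm{SH}(S)\to\mathrm{SH}(\mathbb A^1_S)$. That functor is exact and fully faithful, so its essential image also contains $W_Q$. Restricting to $0$ and $1$ gives $W_{Q_0}\simeq W_{Q_1}$.

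Now consider the four kernels
$$P,\qquad z^n+xz+P(0,x),\qquad z^n+xz-x,\qquad z^n-x .$$
Join consecutive ones by straight lines. Along the first line the coefficient of $z^0$ is always $P(0,x)$. Along the second the coefficient of $z^1$ is always $x$. Along the third the coefficient of $z^0$ is always $-x$. So each line is a kernel over $\mathbb A^1_S$, and the first paragraph applies. ∎

Let $L$ be a field and $f\in V(L)$. Call a monic $h\in L[x]$ a *greatest $P$-divisor of $f$ over $L$* if, for every field $L'\supset L$ and every monic $h'\in L'[x]$,
$$\varphi_P(h')\text{ divides all the }f_l\iff h'\mid h .$$

**Lemma 3.2 (acyclicity).** *If $f\in V(L)$ lies outside $U_P$ and has a greatest $P$-divisor $h$ over $L$, then $f^*\mathcal K_P=0$ in $\mathrm{SH}(L)$.*

*Proof.* Let $j=\deg h$, so that $1\le j\le k$. By (F1), $f^*\mathcal K_P$ is the total fibre formed from the fibres $X_{I,f}$, which are finite $L$-schemes.

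An $L'$-point of $X_{I,f}$ is a flag of monic divisors of $h$ with degree set $I$. If $j\notin I$, such a flag extends uniquely to one with degree set $I\cup\{j\}$, by appending $h$. (If $\max I>j$, there are no flags of either kind.) Thus $X_{I\cup\{j\},f}\to X_{I,f}$ is bijective on points over every field. Since both schemes are finite over $L$, it is an isomorphism on reductions.

By (F3), all edges of the cube in direction $j$ are equivalences. So the total fibre vanishes. ∎

The cofibre of $\iota_!\mathbf 1\to\mathcal K_P$ vanishes on $U_P$, and at a point $f\notin U_P$ it equals $f^*\mathcal K_P$. So (F4) gives the following.

**Corollary 3.3.** *If every point of $V\smallsetminus U_P$ has a greatest $P$-divisor over its residue field, then both maps in (3.2) are equivalences.*

## 4. Proof of Theorem B

**Lemma 4.1.** *Write $d=nk+\rho$. For $P=z^n-x$ over $\mathbb Z$, the maps (3.2) are equivalences, and $U_P\cong R_k^N\times\mathbb A^{m\rho}$.*

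*Proof.* Here $\varphi_P(h)=h(z^n)$. Write
$$f_l(z)=\sum_{i=0}^{n-1}z^iF_{l,i}(z^n).$$
Then $h(z^n)$ divides all the $f_l$ exactly when $h$ divides all $N$ polynomials $F_{l,i}$. Their greatest common divisor is therefore a greatest $P$-divisor over any field, and Corollary 3.3 applies. Also, $U_P$ is the locus where the $F_{l,i}$ have no common root.

The polynomial $F_{l,i}$ is monic of degree $k$ if $i=\rho$. It is arbitrary of degree at most $k$ if $i<\rho$, and arbitrary of degree less than $k$ if $i>\rho$. Let $c_{l,i}$ be its coefficient of $x^k$. The $N$ polynomials
$$F_{l,i}+(1-c_{l,i})F_{1,\rho}$$
are monic of degree $k$ and generate the same ideal as the $F_{l,i}$. Together with the $m\rho$ scalars $c_{l,i}$ for $i<\rho$, they give an isomorphism $V\cong\mathrm{Mon}_k^N\times\mathbb A^{m\rho}$. It carries $U_P$ onto $R_k^N\times\mathbb A^{m\rho}$. ∎

We now prove Theorem B. For $n=1$, take $u$ to be the identity. For $n\ge2$, let $P=(z-x)^n$. Then $\varphi_P(h)=h(z)^n$ and $U_P=\mathrm{Poly}_n^{d,m}$. Using (3.2) and Lemmas 3.1 and 4.1 over $\mathbb Z$, define $u$ as the composite
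$$\Sigma^\infty_+\mathrm{Poly}_n^{d,m}\to W_{(z-x)^n}\simeq W_{z^n-x}\simeq\Sigma^\infty_+(R_k^N\times\mathbb A^{m\rho})\simeq\Sigma^\infty_+R_k^N .$$

Change base to $S$. By (F1) and (F4), it suffices to show that $f^*\mathcal K_P[1/e]=0$ for each point $f\notin U_P$. Let $L$ be its residue field. Factor $\gcd(f_1,\dots,f_m)\in L[z]$ over $\bar L$ as $\prod_\alpha(z-\alpha)^{\mu_\alpha}$, and put
$$h=\prod_\alpha(x-\alpha)^{\lfloor\mu_\alpha/n\rfloor}.$$
This polynomial is fixed by $\mathrm{Aut}(\bar L/L)$, so its coefficients generate a finite purely inseparable extension $L'/L$. It is a greatest $P$-divisor of $f$ over $L'$. By Lemma 3.2, $f^*\mathcal K_P$ vanishes over $L'$. If $L'=L$, we are done.

Otherwise $L$ has characteristic $p>0$, and some $\alpha$ with $\mu_\alpha\ge n$ is inseparable over $L$. Then $p\mid\mu_\alpha$. Since $n\le\mu_\alpha\le d$, we get $p\mid\Pi$. As $p$ is not invertible on $S$, the hypothesis gives $p\mid e$. Now (F5) shows that $f^*\mathcal K_P[1/e]=0$. ∎

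## 5. Proof of Theorem C

### The splitting

We work over $\mathbb Z$ and apply Section 3 with $(m,n,d)=(N,1,k)$ and $P=z-x$, where $k\ge1$. Thus $V=\mathrm{Mon}_k^N$ and $U_P=R_k^N$. By Lemma 4.1, $\mathcal K:=\mathcal K_P\simeq\iota_!\mathbf 1$.

Let $\mathcal K'$ and $\mathcal K''$ be the total fibres of the faces $k\notin I$ and $k\in I$ of the cube. There is a fibre sequence
$$\mathcal K\to\mathcal K'\to\mathcal K''.$$
Put $B_k=\Sigma^{-1}v_!\mathcal K''$ and $B_0=\mathbf 1$.

If $k\in I$, then $f_1=\dots=f_N=h_k$ on $X_I$. So the face $k\in I$ is a cube of schemes of flags over $\mathrm{Mon}_k$, mapped to $V$ by the diagonal. It follows that $B_k$ does not depend on $N$. Each of these schemes is isomorphic to $\mathbb A^k$, so $B_k$ lies in the triangulated subcategory generated by $T^{-k}$.

We split the fibre sequence using a slice of $V$. The slice plays the role of the stabilization map in topological arguments such as [Au].

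Let $\sigma:V\to\mathbb A^N$ record the coefficients of $z^{k-1}$ in $f_1,\dots,f_N$. Let $a:\mathbb A^N\to\operatorname{Spec}\mathbb Z$ be the structure map, and let $s$ be its section $(1,0,\dots,0)$. We need three facts.

**(i) $\sigma_!\mathcal K'$ lies in the essential image of $a^*$.**

Let $k\notin I$ and $j=\max I$, with $j=0$ and $h_0=1$ if $I$ is empty. In the coordinates (3.1) we have $f_l=h_jg_l$, where $g_l$ is monic of positive degree. The subleading coefficient of $f_l$ is the sum of those of $h_j$ and $g_l$. We may therefore use it as a coordinate in place of that of $g_l$. So $X_I$ is an affine space over $\mathbb A^N$. The assertion follows as in Lemma 3.1.

**(ii) $s^*\sigma_!\mathcal K''=0$.**

Since $N\ge2$, the fibre $\sigma^{-1}(s)$ does not meet the diagonal. Apply (F1).

**(iii) $R_k^N\cap\sigma^{-1}(s)\cong R_{k-1}^N$, where $R_0^N=\operatorname{Spec}\mathbb Z$.**

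On $\sigma^{-1}(s)$ the polynomial $g=f_1-f_2$ is monic of degree $k-1$. Divide to get $f_2=(z+b)g+g'$ with $\deg g'<k-1$. The scalar $b$ is determined by $g$, because the subleading coefficient of $f_2$ is zero. Hence
$$f\mapsto(g,\ g+g',\ g+f_3-f_2,\ \dots,\ g+f_N-f_2)$$
is an isomorphism $\sigma^{-1}(s)\to\mathrm{Mon}_{k-1}^N$. It preserves the ideal generated by the tuple, which proves (iii).

The unit of the adjunction $(a_\sharp,a^*)$ gives a natural transformation
$$s^*\to s^*a^*a_\sharp=a_\sharp .$$
Since $a^*$ is fully faithful, this is an equivalence on the essential image of $a^*$. Consider the resulting commutative square
$$\begin{array}{ccc}s^*\sigma_!\mathcal K'&\longrightarrow&s^*\sigma_!\mathcal K''\\ \downarrow&&\downarrow\\ a_\sharp\sigma_!\mathcal K'&\longrightarrow&a_\sharp\sigma_!\mathcal K''.\end{array}$$
The left map is an equivalence by (i), and the upper right object is zero by (ii). So the bottom map is zero. By (ii) again, $s^*\sigma_!\mathcal K\simeq s^*\sigma_!\mathcal K'$. Therefore
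$$a_\sharp\sigma_!\mathcal K\simeq s^*\sigma_!\mathcal K\ \oplus\ \Sigma^{-1}a_\sharp\sigma_!\mathcal K''.$$

By (F2), $a_\sharp\sigma_!\simeq T^N\wedge v_!$. By (F1), (F2) and (iii), $s^*\sigma_!\mathcal K\simeq T^{-N(k-1)}\wedge\Sigma^\infty_+R_{k-1}^N$. Smashing with $T^{N(k-1)}$ gives
$$\Sigma^\infty_+R_k^N\simeq\Sigma^\infty_+R_{k-1}^N\ \oplus\ T^{Nk}\wedge B_k .$$
The splitting follows by induction on $k$.

### The motive

We use three standard properties of $\mathrm{DM}(\mathbb Z)$; see [Sp] and [Ho, §§3–4].

* The exact monoidal functor $M:\mathrm{SH}(\mathbb Z)\to\mathrm{DM}(\mathbb Z)$ sends $T$ to $\mathbb Z(1)[2]$.
* $\mathrm{Hom}(\mathbb Z(w),\mathbb Z(w)[i])$ is $\mathbb Z$ for $i=0$ and zero otherwise.
* Betti realization is exact, sends $H(w)$ to $H$ for $H$ finitely generated, and sends the motive of a smooth scheme $X$ to the singular chains of $X(\mathbb C)$.

By the second property, the triangulated subcategory generated by $\mathbb Z(w)$ is equivalent to the category of perfect complexes of abelian groups. Every such complex is the sum of its shifted homology groups. Now $M(T^{Nj}\wedge B_j)$ lies in this subcategory for $w=(N-1)j$. So
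$$M(T^{Nj}\wedge B_j)\cong\bigoplus_tG_{j,t}\big((N-1)j\big)[t]$$
for finitely generated abelian groups $G_{j,t}$ that do not depend on $k$. Betti realization gives
$$H_t(R_k^N(\mathbb C);\mathbb Z)\cong\bigoplus_{j\le k}G_{j,t}.$$

By [CCMM, Theorem 1.5], $R_k^N(\mathbb C)$ is stably equivalent to
$$\bigvee_{j=1}^kF(\mathbb C,j)_+\wedge_{S_j}(S^{2N-3})^{\wedge j},$$
where $F(\mathbb C,j)$ is the ordered configuration space. The $j$-th term is the Thom space of $2N-3$ copies of the permutation bundle over $K(\mathrm{Br}_j,1)$. Since $2N-3$ is odd, the Thom isomorphism gives
$$H_t(R_k^N(\mathbb C);\mathbb Z)\cong\bigoplus_{j=0}^kH_{t-(2N-3)j}(\mathrm{Br}_j;\mathbb Z^\pm).$$

Both descriptions hold for every $k$. Finitely generated abelian groups can be cancelled from direct sums, so induction gives $G_{j,t}\cong H_{t-(2N-3)j}(\mathrm{Br}_j;\mathbb Z^\pm)$. This proves the formula for $M(R_k^N)$. The statements about $\mathrm{Poly}_n^{d,m}$ follow from Theorem B. ∎

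## 6. Proof of Theorem D

Work over $K$ with the kernel $P=(z^q-x)^{n'}$. Since $P(z,\alpha^q)=(z-\alpha)^n$, we have $U_P=\mathrm{Poly}_n^{d,m}$.

**Lemma 6.1.** *Let $L\supset K$ be a field. If all common multiplicities $\mu_\alpha$ of $f\in V(L)$ are less than $\nu$, then $f$ has a greatest $P$-divisor over $L$.*

*Proof.* Over $\bar L$ the greatest $P$-divisor is
$$h=\prod_\alpha(x-\alpha^q)^{\lfloor\mu_\alpha/n\rfloor}.$$
We must show that $h\in L[x]$. It is fixed by $\mathrm{Aut}(\bar L/L)$, so it suffices to show that $\alpha^q$ is separable over $L$ whenever $\mu_\alpha\ge n$.

If it is not, the inseparable degree of $\alpha$ over $L$ is a multiple of $pq$. Since $\mu_\alpha$ is the multiplicity of $\alpha$ in $\gcd(f_1,\dots,f_m)\in L[z]$, we get $pq\mid\mu_\alpha$. Together with $\mu_\alpha\ge n$, this forces $\mu_\alpha\ge\nu$, a contradiction. ∎

**(3) implies (1).** If $n'=1$, then $P=z^n-x$. Lemma 4.1 then gives an isomorphism of varieties $\mathrm{Poly}_n^{d,m}\cong R_k^N\times\mathbb A^{m\rho}$.

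If $n'\ge2$ and $d<\nu$, then Lemma 6.1 applies to every point of $V$. Corollary 3.3 and Lemmas 3.1 and 4.1 give
$$\Sigma^\infty_+\mathrm{Poly}_n^{d,m}\simeq W_P\simeq W_{z^n-x}\simeq\Sigma^\infty_+R_k^N .$$

**(1) implies (2).** Motivic cohomology is representable in $\mathrm{SH}(K)$.

**(2) implies (3).** Suppose that $n'\ge2$ and $d\ge\nu$. Put $c=m\nu-1$, so that $c\ge2$. We show that
$$H^{2c-1}(\mathrm{Poly}_n^{d,m},\mathbb Z(c))\otimes\mathbb Z/p\ne0,\qquad H^{2c-1}(R_k^N,\mathbb Z(c))\otimes\mathbb Z/p=0.\tag{6.1}$$

For $X$ smooth over $K$, the group $H^{2c-1}(X,\mathbb Z(c))$ is the higher Chow group $\mathrm{CH}^c(X,1)$ [Vo]. Since $c\ge2$, both $\mathrm{CH}^c(\mathbb A^D,1)$ and $\mathrm{CH}^c(\mathbb A^D)$ vanish. So for $\Delta\subset\mathbb A^D$ closed, Bloch's localization sequence [Bl] gives
$$H^{2c-1}(\mathbb A^D\smallsetminus\Delta,\mathbb Z(c))\cong\mathrm{CH}_{D-c}(\Delta).\tag{6.2}$$

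*Step 1: the first group in (6.1) is nonzero.*

Let $\Delta=V\smallsetminus\mathrm{Poly}_n^{d,m}$. Let $Z\subset\Delta$ be the locus of tuples with a common root of multiplicity at least $\nu$. It is the image of
$$\mathbb A^1\times\mathrm{Mon}_{d-\nu}^m\to V,\qquad(w,g)\mapsto\big((z^{pq}-w)^{\nu/pq}g_l\big)_l .$$
This map is finite, being $\pi_{\{1\}}$ for the kernel $(z^{pq}-x)^{\nu/pq}$. So $Z$ is closed and irreducible of dimension $m(d-\nu)+1=dm-c$. Give it the reduced structure.

We claim that *if a subvariety $Y\subset X_{\{j\}}$ maps onto $Z$, then $p$ divides $[K(Y):K(Z)]$.*

Embed $K(Y)$, over $K(Z)$, in an algebraic closure of the rational function field $K(w,g)$. The generic point of $Z$ is the tuple $f_l=(z-\alpha)^\nu g_l$, where $\alpha^{pq}=w$. The generic polynomials $g_l$ have simple roots, all different from $\alpha$. Since $n\ge2$, at the generic point of $Y$ we must have $h_j=(x-\alpha^q)^j$ with $nj\le\nu$. As $\nu<n+pq$,
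$$1\le j<1+p/n'\le p .$$
So $j$ is invertible in $K$. The subleading coefficient of $h_j$ then shows that $K(Y)$ contains $\alpha^q=w^{1/p}$. This element is inseparable over $K(w,g)$, hence over $K(Z)$. The claim follows.

Now let $W\subset\Delta$ be a subvariety of dimension $\dim Z+1$, and let $\phi\in K(W)^\times$. The generic point of $W$ is not in $Z$. By Lemma 6.1 it lifts to a point of some $X_{\{j\}}$ with the same residue field. The closure $W'$ of this lift is finite and birational over $W$. So $\operatorname{div}_W\phi$ is the pushforward of $\operatorname{div}_{W'}\phi$. By the claim, the coefficient of $Z$ in $\operatorname{div}_W\phi$ is divisible by $p$.

Thus the coefficient of $Z$ modulo $p$ defines a surjection $\mathrm{CH}_{dm-c}(\Delta)\to\mathbb Z/p$. Apply (6.2).

*Step 2: the second group in (6.1) is zero.*

Let $\Delta'=\mathrm{Mon}_k^N\smallsetminus R_k^N$, and let $(X'_I)$ be the cube of Section 5, taken over $K$. Let $Y\subset\Delta'$ be a subvariety of dimension $Nk-c$.

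Taking the greatest common divisor at the generic point shows that $Y$ is the birational image of a subvariety of some $X'_{\{j\}}\cong\mathbb A^{Nk-(N-1)j}$. The Chow groups of affine space vanish below the top dimension. Hence $[Y]=0$ in $\mathrm{CH}_{Nk-c}(\Delta')$, unless $c=(N-1)j$ and $[Y]$ is the pushforward of $[X'_{\{j\}}]$.

In that remaining case, $p\nmid j$ because $c\equiv-1\pmod p$. Also $j\ge2$ because $c>N-1$. The map $X'_{\{1,j\}}\to X'_{\{j\}}$ chooses a root of $h_j$, so it is finite flat of degree $j$. Therefore $j[Y]$ is the pushforward of $[X'_{\{1,j\}}]$. This pushforward factors through $X'_{\{1\}}$, an affine space of strictly larger dimension. So $j[Y]=0$.

Every generator of $\mathrm{CH}_{Nk-c}(\Delta')$ is thus killed by an integer prime to $p$. By (6.2), this proves (6.1) and completes the proof of Theorem D. ∎

## References

[ASS] T. Annala, M. Satriano, E. Sundbo, *Grothendieck ring of varieties and at-the-characteristic numerical invariants*, arXiv:2610.02690.

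[Au] A. Aumonier, *Weiss derivatives of holomorphic maps*, arXiv:2505.03731.

[Ay] J. Ayoub, *Les six opérations de Grothendieck et le formalisme des cycles évanescents dans le monde motivique I, II*, Astérisque 314–315 (2007).

[BH] T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).

[BiH] M. Bilu, S. Howe, *Motivic Euler products in motivic statistics*, arXiv:1910.05207.

[Bl] S. Bloch, *The moving lemma for higher Chow groups*, J. Algebraic Geom. 3 (1994).

[CCMM] F. Cohen, R. Cohen, B. Mann, R. J. Milgram, *The topology of rational functions and divisors of surfaces*, Acta Math. 166 (1991), 163–221.

[CD] D.-C. Cisinski, F. Déglise, *Triangulated categories of mixed motives*, Springer, 2019.

[DH] R. Das, S. Howe, *Cohomological and motivic inclusion–exclusion*, Compos. Math. 160 (2024).

[EK] E. Elmanto, A. Khan, *Perfection in motivic homotopy theory*, Proc. London Math. Soc. 120 (2020).

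[FW] B. Farb, J. Wolfson, *Topology and arithmetic of resultants, I*, arXiv:1506.02713 (corrected version).

[GKY] M. Guest, A. Kozlowski, K. Yamaguchi, *Stable splitting of the space of polynomials with roots of bounded multiplicity*, J. Math. Kyoto Univ. 38 (1998).

[GLM] S. Gusein-Zade, I. Luengo, A. Melle-Hernández, *On the power structure over the Grothendieck ring of varieties and its applications*, arXiv:math/0605467.

[HP] C. Han, J.-Y. Park, *Enumerating odd-degree hyperelliptic curves and abelian surfaces over $\mathbb P^1$*, arXiv:2002.00563.

[Ho] G. Horel, *Motivic homological stability for configuration spaces of the line*, arXiv:1511.09031.

[HoP] G. Horel, M. Palmer, *Motivic homological stability of configuration spaces*, arXiv:2007.13718.

[Hoy] M. Hoyois, *The six operations in equivariant motivic homotopy theory*, Adv. Math. 305 (2017).

[KY1] A. Kozlowski, K. Yamaguchi, *The homotopy type of spaces of resultants of bounded multiplicity*, Topology Appl. 232 (2017), 112–139.

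[KY2] A. Kozlowski, K. Yamaguchi, *Spaces of non-resultant systems of bounded multiplicity with real coefficients*, Algebr. Geom. Topol. 26 (2026), 2589–2633.

[PS] J.-Y. Park, H. Spink, *Motive of the moduli stack of rational curves on a weighted projective stack*, arXiv:1909.01030.

[Sp] M. Spitzweck, *A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains*, Mém. Soc. Math. Fr. 157 (2018).

[ST] H. Spink, D. Tseng, *Incidence strata of affine varieties with complex multiplicities*, arXiv:1903.05011.

[Va] V. Vassiliev, *Complements of discriminants of smooth maps: topology and applications*, Amer. Math. Soc., 1992.

[Vo] V. Voevodsky, *Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic*, Int. Math. Res. Not. 2002, no. 7.
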